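\documentclass[11pt]{article}
\usepackage[a4paper,scale=0.8]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm,enumerate}

\newcommand{\vct}{\bm}
\newcommand{\K}{\mathrm{K}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\trans}{\mathrm{T}}
\newcommand{\CutP}{\mathrm{CUT}^\square}
\newcommand*{\abs}[1]{\lvert#1\rvert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A short proof that triangular elimination \\
  preserves facets of the cut polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Triangular elimination turns an inequality for the cut polytope of one
  graph into an inequality for the cut polytope of a larger graph, and
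  is a source of tight Bell inequalities. Avis, Imai and Ito gave
  conditions under which it takes facets to facets. We prove their
  theorem by a short direct argument. In $\pm1$ variables the slack of a
  triangle inequality is a product of two linear factors. The theorem
  follows by substituting the zeros of these factors into a quadratic
  function and comparing coefficients. The same method shows that, when
  the original graph is complete, every triangular elimination of a
  non-triangle facet is a facet, with no further condition on the new
  graph.
\end{abstract}

\section{Introduction}

\paragraph*{Cut polytope and lifting.}
Most known families of facets of the cut polytope $\CutP(G)$ were found
for complete graphs; see the book by Deza and Laurent~\cite{DL}. Lifting
operations carry these facets to other graphs. Two early examples are
edge subdivision, due to Barahona and
Mahjoub~\cite[Corollary~2.10]{BM}, and zero-lifting, studied for general
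graphs by De~Simone~\cite{DS}. Triangular elimination has features of
both. It replaces an edge $uv$ by a path through a new node $w$, which
may have other neighbours as well, and cancels the variable $x_{uv}$ by
adding a triangle inequality on $u,v,w$.

\paragraph*{Relation to Bell inequalities and earlier proofs.}
Tight Bell inequalities for two parties with two-valued measurements
correspond to facets of $\CutP(\K_{1,r,s})$. Avis, Imai, Ito and
Sasaki~\cite{AIIS04,AIIS05} introduced triangular elimination to obtain
such facets from those of $\CutP(\K_n)$. They treated one edge of an
arbitrary graph in \cite[Theorem~4.3]{AIIS04}. The general result, in
which any set of edges is eliminated at once, is the main theorem of
Avis, Imai and Ito~\cite[Theorem~4]{AII}.

All of these proofs exhibit a large linearly independent set of cut
vectors. The one in \cite{AII}, which is the only proof of the general
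result known to us, first passes to the cut cone by switching. It then
establishes a lifting lemma by a rank computation on a block matrix. The
hypotheses of that lemma are verified by a projection lemma, a count of
cuts, and two more rank computations, one for each sign of the eliminated
coefficient.

\paragraph*{Our results.}
We reprove the theorem of \cite{AII} in full
(Theorem~\ref{thm:main}) without any of these steps. The only tool is
the fact that a facet determines its equation up to a scalar
(Lemma~\ref{lem:facet}). The sign of each new node $w$ can be copied, up
to a fixed factor $\pm1$, from either end of the eliminated edge without
changing the slack. We apply Lemma~\ref{lem:facet} to each of the two
choices, and a comparison of coefficients finishes the proof.

Proving that a face is a facet through the equations it satisfies is a
standard method~\cite{NW}. The steps of restricting an equation to a
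smaller polytope, subtracting a multiple of the slack, and comparing two
tied choices are also known. They appear in recent work on Bell polytopes
by Yang and Qian~\cite[Lemma~2.1 and Theorem~2.2]{YQ}, and ties are used
in a similar way by Zambrini Cruzeiro and Gisin~\cite[Section~6.3]{ZG}.
Our contribution is to combine these steps with the factored form of the
triangle inequality, which makes the whole argument a few lines of
algebra. No result of those papers is needed.

As a by-product we strengthen the theorem on complete graphs
\cite[Theorem~5]{AII}, by removing its restrictions on the eliminated
edges and on the edges between new nodes (Theorem~\ref{thm:complete}).

\paragraph*{Organization of the paper.}
Section~\ref{sect:prelim} sets up the $\pm1$ notation.
Section~\ref{sect:general} defines triangular elimination and proves the
main theorem. Section~\ref{sect:complete}, which is not needed for that
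proof, treats complete graphs. Section~\ref{sect:conclusion} says what
remains open.

\section{Preliminaries} \label{sect:prelim}

Graphs are finite and simple, and $\N_G(v)$ is the set of neighbours of
$v$ in $G$.

\subsection{Cut polytope and slack functions}

Let $G=(V,E)$ be a graph. A sign vector $s\in\{\pm1\}^V$ defines the
\emph{cut vector} $\vct{\delta}(s)\in\RR^E$ with coordinates
$\delta_{uv}(s)=(1-s_us_v)/2$. The \emph{cut polytope} $\CutP(G)$ is the
convex hull of these vectors.

The monomials $\prod_{v\in S}s_v$, $S\subseteq V$, are pairwise
orthogonal as functions on $\{\pm1\}^V$. They are therefore linearly
independent, and we may compare coefficients in any identity between
such functions, after reducing by $s_v^2=1$. Put
\[
  Q(G)=\operatorname{span}\bigl(\{1\}\cup\{s_us_v\mid uv\in E\}\bigr).
\]
The \emph{slack} of an inequality $\vct{a}^\trans\vct{x}\le a_0$ is the
function
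\[
  f(s)=a_0-\vct{a}^\trans\vct{\delta}(s),
\]
in which $s_us_v$ has coefficient $a_{uv}/2$. The map
$(\vct{a},a_0)\mapsto f$ is a linear bijection from $\RR^E\times\RR$ onto
$Q(G)$. In particular, $\CutP(G)$ has dimension $\abs{E}$. The inequality
is valid when $f\ge0$, and a \emph{root} of $f$ is a sign vector $s$ with
$f(s)=0$.

\subsection{A criterion for facets}

\begin{lemma} \label{lem:facet}
  A valid inequality with slack $f\ne0$ is facet inducing for $\CutP(G)$
  if and only if every $g\in Q(G)$ that vanishes at all roots of $f$ is a
  scalar multiple of $f$.
\end{lemma}

\begin{proof}
  These functions $g$ correspond to the affine functions on $\RR^E$ that
  vanish on the face defined by the inequality. If the face has dimension
  $d$, they form a space of dimension $\abs{E}-d$, and this space contains
  $f$.
\end{proof}

\section{Triangular elimination for general graphs} \label{sect:general}

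\subsection{Definition and validity}

The \emph{triangular forms} on three nodes $u,v,w$ are
\[
  x_{uv}-x_{uw}-x_{vw},\quad
  x_{uw}-x_{uv}-x_{vw},\quad
  x_{vw}-x_{uv}-x_{uw},\quad
  x_{uv}+x_{uw}+x_{vw}-2.
\]
A \emph{triangle inequality} is a positive multiple of $\Delta\le0$, where
$\Delta$ is one of these forms. Expanding the product shows that the slack
of $\Delta\le0$ is
\begin{equation} \label{eq:triangle}
  \tfrac12(s_w-p)(s_w-q),
\end{equation}
where $(p,q)$ is $(s_u,s_v)$, $(-s_u,s_v)$, $(s_u,-s_v)$ or $(-s_u,-s_v)$,
respectively. This product is $0$ if $s_w\in\{p,q\}$ and $2$ otherwise.

\begin{definition}[Triangular elimination~\cite{AII}] \label{def:trielim}
  Let $F=\{u_1v_1,\dots,u_tv_t\}$ consist of $t$ distinct edges of
  $G=(V,E)$. A \emph{triangular elimination} of $G$ with respect to $F$ is
  a graph $G'=(V',E')$ obtained from $G-F=(V,E\setminus F)$ by adding new
  nodes $w_1,\dots,w_t$ and edges incident to new nodes, including
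  $u_iw_i$ and $v_iw_i$ for every $i$.

  Let $\vct{a}\in\RR^E$ and $\vct{a}'\in\RR^{E'}$. We call
  $(\vct{a}')^\trans\vct{x}\le a'_0$ a \emph{triangular elimination} of
  $\vct{a}^\trans\vct{x}\le a_0$ if there are triangular forms $\Delta_i$
  on $u_i,v_i,w_i$ such that
  \[
    (\vct{a}')^\trans\vct{x}-a'_0
    =\vct{a}^\trans\vct{x}-a_0+\sum_{i=1}^t\abs{a_{u_iv_i}}\,\Delta_i .
  \]
\end{definition}

From now on $f\in Q(G)$ and $f'\in Q(G')$ are the slacks of these two
inequalities. We write a sign vector on $V'$ as $(s,z)$, where
$s\in\{\pm1\}^V$ and $z_i$ is the sign of $w_i$. By (\ref{eq:triangle}),
\[
  f'(s,z)=f(s)+\frac12\sum_{i=1}^t\abs{a_{u_iv_i}}\,(z_i-p_i)(z_i-q_i),
\]
where $p_i=\pm s_{u_i}$ and $q_i=\pm s_{v_i}$ are functions of $s$, the
two signs being fixed by $\Delta_i$. Hence $f'\ge f$, so that validity is
preserved, and
\begin{equation} \label{eq:copy}
  f'(s,z)=f(s)\qquad\text{whenever $z_i\in\{p_i,q_i\}$ for all $i$.}
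\end{equation}

\subsection{Facets and triangular elimination}

\begin{theorem}[Avis, Imai and Ito~{\cite[Theorem~4]{AII}}]
  \label{thm:main}
  In the setting of Definition~\ref{def:trielim}, suppose that
  \begin{enumerate}[(i)]
  \item
    $\vct{a}^\trans\vct{x}\le a_0$ is facet inducing for $\CutP(G)$;
  \item
    $\N_{G'}(w_i)\setminus\{u_i,v_i\}\subseteq\N_G(u_i)\cap\N_G(v_i)$ for
    every $i$;
  \item
    for every $i$, some edge $e$ with $a_e\ne0$ lies outside
    $D_i=\{u_il,v_il\mid l\in\N_{G'}(w_i)\}$.
  \end{enumerate}
  Then $(\vct{a}')^\trans\vct{x}\le a'_0$ is facet inducing for
  $\CutP(G')$.
\end{theorem}

Loops are omitted from $D_i$. Thus $u_iv_i\in D_i$, and (ii) gives
$D_i\subseteq E$.

\begin{proof}
  We know that $f'\ge0$, and $f'\ne0$ by (\ref{eq:copy}). Let
  $g\in Q(G')$ vanish at all roots of $f'$. By Lemma~\ref{lem:facet}, we
  must show that $g$ is a multiple of $f'$. By (ii) no two new nodes are
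  adjacent, so
  \[
    g(s,z)=h(s)+\sum_{i=1}^t z_iL_i(s),
  \]
  where $h\in Q(G-F)$ and $L_i$ is a linear form in the variables $s_l$,
  $l\in\N_{G'}(w_i)$. The nonconstant monomials of $p_iL_i$ and $q_iL_i$
  correspond to edges of $D_i$, so both products lie in $Q(G)$.

  First substitute $z_i=p_i$ for all $i$. This turns $g$ into an element
  of $Q(G)$, which by (\ref{eq:copy}) vanishes at the roots of $f$. By (i)
  and Lemma~\ref{lem:facet}, it equals $\lambda f$ for some $\lambda$. The
  same substitution turns $f'$ into $f$. Replacing $g$ by $g-\lambda f'$,
  we may therefore assume that
  \begin{equation} \label{eq:zero}
    h+\sum_{i=1}^t p_iL_i=0
  \end{equation}
  identically. We show that $g=0$.

  Next fix $i$, and substitute $z_i=q_i$ and $z_j=p_j$ for $j\ne i$. By
  (\ref{eq:zero}), this turns $g$ into $(q_i-p_i)L_i$, which is a multiple
  of $f$ for the same reason as before. By (iii), $f$ has a monomial that
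  this product lacks, so $(q_i-p_i)L_i=0$. Thus the linear form $L_i$
  vanishes whenever $q_i=-p_i$. Since $p_i$ and the signs of the nodes
  other than $u_i,v_i$ can still be chosen freely, $L_i=b_i(p_i+q_i)$ for
  some $b_i\in\RR$.

  Now (\ref{eq:zero}) reads
  \[
    h+\sum_{i=1}^t b_i(1+p_iq_i)=0.
  \]
  The terms $p_iq_i=\pm s_{u_i}s_{v_i}$ belong to distinct edges of $F$,
  and none of them occurs in $h$. Hence all $b_i$ are zero and $h=0$, that
  is, $g=0$.
\end{proof}

\begin{example}
  Let $G$ be the triangle on $1,2,3$, and let
  $f=\frac12(s_3-s_1)(s_3-s_2)$. Eliminate the edge $12$ by adding
  $\frac12(z-s_1)(z+s_2)$, where $z$ is the sign of the new node $w$. The
  result is
  \[
    f'=1-\tfrac12(s_1s_3+s_2s_3+s_1z-s_2z),
  \]
  the slack of the Clauser--Horne--Shimony--Holt inequality. If $w$ is
  adjacent only to $1$ and $2$, it is facet inducing by
  Theorem~\ref{thm:main}. If $w$ is also adjacent to $3$, then (iii) fails.
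  So does the conclusion, since
  $f'=\frac12(s_1-s_3)(s_1-z)+\frac12(s_2-s_3)(s_2+z)$ is then a sum of two
  different triangle slacks in $Q(G')$.
\end{example}

\begin{remark}
  Definition~\ref{def:trielim} adds no edge between two old nodes. In
  \cite{AII} the written requirement is only $E'\cap E=E\setminus F$, but
  the proof there recovers $G$ by contracting the edges $v_iw_i$, and so
  makes the same assumption. The theorem is false without it. Take the
  facet $x_{12}-x_{23}-x_{34}-x_{14}\le0$ of the $4$-cycle, subdivide $34$
  by a node $w$, and add the edge $13$. Conditions (i)--(iii) hold, yet
  $x_{12}-x_{23}-x_{3w}-x_{4w}-x_{14}\le0$ is the sum of the valid
  inequalities $x_{12}-x_{23}-x_{13}\le0$ and
  $x_{13}-x_{3w}-x_{4w}-x_{14}\le0$.
\end{remark}

\section{Triangular elimination from $\K_n$} \label{sect:complete}

For a complete graph, conditions (ii) and (iii) can be replaced by the
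exclusion of triangle inequalities. In particular, the new nodes may be
adjacent to each other.

\begin{theorem} \label{thm:complete}
  Let $n\ge3$, and let $G'$ be any triangular elimination of $\K_n$. If
  $\vct{a}^\trans\vct{x}\le a_0$ is facet inducing for $\CutP(\K_n)$ and is
  not a triangle inequality, then each of its triangular eliminations is
  facet inducing for $\CutP(G')$.
\end{theorem}

Theorem~5 of \cite{AII} is the case where $F$ is the edge set of a
disjoint union of cliques and the new nodes belonging to each clique form
an independent set. To check condition (iii) we use the following fact.
It is Lemma~5 of \cite{AII}, and we include a short proof.

\begin{lemma} \label{lem:degree}
  Let $f$ be the slack of a facet inducing inequality for $\CutP(G)$, and
  let $l,u,v$ form a triangle in $G$. If $s_l$ occurs in $f$, but in no
  monomial other than $s_ls_u$ and $s_ls_v$, then the inequality is a
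  triangle inequality on $l,u,v$.
\end{lemma}

\begin{proof}
  Write $f=k-s_l(\alpha p+\beta q)$, where $k$ does not depend on $s_l$,
  $p=\pm s_u$, $q=\pm s_v$, $\alpha,\beta\ge0$ and $\alpha+\beta>0$. No
  root has $p=q=-s_l$, because reversing $s_l$ would then give
  $f=-2(\alpha+\beta)<0$. So $(s_l-p)(s_l-q)\in Q(G)$ vanishes at all roots,
  and it is a multiple of $f$ by Lemma~\ref{lem:facet}. The factor is
  positive, since both functions are nonnegative and nonzero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
  Delete from $G'$ all edges between new nodes, and call the result $G''$.
  Then $f'\in Q(G'')$, and condition (ii) holds for $G''$. Suppose that
  (iii) fails for some $i$. If $f$ involves a node $l\ne u_i,v_i$, apply
  Lemma~\ref{lem:degree} to $l,u_i,v_i$. Otherwise the only nonconstant
  monomial of $f$ is $s_{u_i}s_{v_i}$, and the lemma applies to $u_i,v_i$
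  and any third node. Both cases give a triangle inequality, which is
  excluded. Hence, by Theorem~\ref{thm:main}, $f'$ defines a facet of
  $\CutP(G'')$.

  By Lemma~\ref{lem:facet}, it remains to show that any $g\in Q(G')$
  vanishing at the roots of $f'$ lies in $Q(G'')$. Suppose instead that
  $z_iz_j$ has a coefficient $b\ne0$ in $g$, for some $i\ne j$. Set
  $z_k=p_k$ for all $k\ne i,j$, and display only the arguments $z_i,z_j$ of
  $g$. Then
  \[
    g(p_i,p_j)-g(q_i,p_j)-g(p_i,q_j)+g(q_i,q_j)=b\,(p_i-q_i)(p_j-q_j).
  \]
  By (\ref{eq:copy}), the left side vanishes at the roots of $f$. The
  product $r=(p_i-q_i)(p_j-q_j)$ is a nonzero element of $Q(\K_n)$, so $f$
  is a nonzero multiple of $r$ by Lemma~\ref{lem:facet}. If $u_iv_i$ and
  $u_jv_j$ are disjoint, then $r$ takes both signs, contrary to $f\ge0$. If
  they share a node, then $r$ is a multiple of a triangle slack
  (\ref{eq:triangle}), contrary to the hypothesis.
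\end{proof}

\section{Concluding remarks} \label{sect:conclusion}

Avis, Imai and Ito~\cite[Section~5]{AII} asked for a characterization of
the pairs $G,G'$ for which triangular elimination preserves non-triangle
facets. Theorem~\ref{thm:complete} answers this when $G$ is complete:
every $G'$ has the property. We do not settle the question for general
$G$. There the product $(q_i-p_i)L_i$ may leave $Q(G)$ once condition (ii)
is dropped, and Lemma~\ref{lem:facet} no longer applies to it.

\end{document}
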